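\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\Spec{\operatorname{Spec}}
\newcommand\Ber{\operatorname{Ber}}
\newcommand\Res{\operatorname{Res}}
\newcommand\Pf{\operatorname{Pf}}
\newcommand\Pic{\mathrm{Pic}}
\newcommand\Cur{\mathrm{Cur}}
\newcommand\Homs{{\mathcal Hom}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\CC{{\mathbb C}}
\newcommand\Af{{\mathbb A}}
\newcommand\Oc{{\mathcal O}}
\newcommand\Dc{{\mathcal D}}
\newcommand\Gc{{\mathcal G}}
\newcommand\Hc{{\mathcal H}}
\newcommand\Jc{{\mathcal J}}
\newcommand\Lc{{\mathcal L}}
\newcommand\Nc{{\mathcal N}}
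\newcommand\Rc{{\mathcal R}}
\newcommand\Xc{{\mathscr X}}
\newcommand\Sc{{\mathscr S}}
\newcommand\Zc{{\mathscr Z}}
\newcommand\Mf{{\mathfrak M}}
\newcommand\Mw{{\overline{\mathfrak M}_{\mathbf w}}}
\newcommand\Bw{{\overline M_{\mathbf w}}}
\newcommand\Cs{{\mathsf C}}

\begin{document}
\title[Supermoduli with arbitrary Ramond divisors]{The supermoduli of SUSY curves\\ with arbitrary Ramond divisors over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the moduli superstack of SUSY curves with Neveu-Schwarz and Ramond punctures over $\Z$, in every genus, allowing the punctures to collide. It is a flat local complete intersection, and we determine its nonsmooth locus, which lies in characteristic $2$. Every choice of weights gives a proper open substack with a projective coarse moduli space. Over $\CC$, the locus of smooth curves with distinct punctures has a finite \'etale covering by a quasi-projective superscheme; this fails for arbitrary Ramond divisors.
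\end{abstract}
\maketitle

\section{Introduction}

Supersymmetric (SUSY) curves, or super Riemann surfaces, are the worldsheets of superstring theory, whose amplitudes are integrals over their moduli spaces. They carry punctures of two kinds \cite{Wi}. A Neveu-Schwarz (NS) puncture is a marked point. The Ramond punctures form the divisor along which the superconformal structure degenerates. Nothing in the definition forces this divisor to be reduced, and degenerations of higher order already appear in \cite{DW}.

The supermoduli of unpunctured curves was constructed as a superorbifold by LeBrun and Rothstein \cite{LR} and as a Deligne-Mumford (DM) superstack by Codogni and Viviani \cite{CV}. NS punctures were studied in \cite{DHS}. Ramond punctures were treated by Ott and Voronov \cite{OV} in genus zero, and by Bruzzo and Hern\'andez Ruip\'erez \cite{BH} in genus $g\ge2$. The main theorem of \cite{BH} concerns smooth complex curves with a level structure and a Ramond divisor of degree $r$ which is \emph{unramified} over the base. It asserts that their isomorphism classes form a separated algebraic superspace of dimension $(3g-3+r,\,2g-2+r/2)$. The authors point out that their description of the local structure may fail for ramified divisors.

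Following Deligne \cite{De}, Moosavian and Zhou \cite{MZ} and Felder, Kazhdan and Polishchuk \cite{FKP} later proved that stable punctured SUSY curves form a smooth proper DM superstack over $\CC$. Ott \cite{Ott} obtained algebraicity from Artin's criteria, and Wakabayashi \cite{Wa} had built a logarithmic compactification. To our knowledge, in all these works the Ramond punctures are distinct and $2$ is invertible. Codogni and Viviani asked whether the coarse moduli space, which is not reduced, is quasi-projective. Peng \cite{Pe} proved that DM superstacks with finite inertia over $\Z[1/2]$ have coarse moduli spaces, and announced joint work with Ott and Polishchuk proving projectivity for stable SUSY curves without punctures.

Here we remove the hypotheses on the base, the genus and the Ramond divisor. Our main result (Theorems \ref{t:global}, \ref{t:proper} and \ref{t:coarse}) has three parts. Let $g,n\ge0$ and let $r\geq 0$ be even.
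\begin{enumerate}
\item Prestable SUSY curves of genus $g$, with $n$ NS punctures and an arbitrary Ramond divisor of degree $r$, form an algebraic superstack. It is a flat local complete intersection over $\Z$, of relative dimension $(3g-3+n+r,\,2g-2+n+r/2)$.
\item It fails to be smooth over $\Z$ exactly at the points of characteristic $2$ where the spin structure $L$ has $H^1(L)\neq0$.
\item Every choice of weights, in the sense of Hassett \cite{Ha}, defines an open substack which is proper over $\Z$ and has a projective coarse moduli space. For $g\ge2$ and small weights it contains all smooth SUSY curves.
\end{enumerate}
Over $\CC$ and with all weights equal to $1$, this is the superstack of \cite{FKP,MZ}, up to an ordering of the Ramond punctures.

The statement of \cite{BH} needs a correction: the sheaf of isomorphism classes is not an algebraic superspace, because a level structure on the underlying curve does not remove the automorphism $-1$ of the spin structure (Proposition \ref{p:notrep}). This mechanism was noticed in \cite{CV,MZ}. We show that one additional sign repairs the statement and even yields a quasi-projective superscheme with a true universal curve. Such a finite \'etale covering exists whenever the punctures are distinct, and does not exist for arbitrary Ramond divisors (Theorem \ref{t:fine}). So stacks cannot be avoided in (1).

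Section \ref{s:super} fixes conventions. Section \ref{s:curves} describes SUSY curves and their isomorphisms locally, without superconformal coordinates or exponentials. In Section \ref{s:moduli} we construct the bosonic moduli, using the torsion-free sheaves of \cite{De,Ja}, and then explicit charts of the supermoduli. The charts are an algebraic form of the gravitino supported at points of string perturbation theory \cite{VV}, and we analyze them by induction on the powers of the odd ideal, as in \cite{LR}. Section \ref{s:spaces} treats coarse and fine moduli spaces.

\section{Superschemes and superstacks}\label{s:super}

We use the language of \cite{BHP,BH2}, over $\Z$. A superring is a graded commutative ring $A=A_0\oplus A_1$ in which odd elements have square zero. Superrings are Noetherian and superschemes are locally Noetherian. We write $J$ for the ideal generated by $A_1$, and $\bar A=A/J$. Then $A_0$ is Noetherian, $A$ is finite over $A_0$, the ideal $J$ is nilpotent, and
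\begin{equation}\label{e:parity}
J^k/J^{k+1}\ \text{ is homogeneous of parity } k .
\end{equation}
The ideal $J$ defines the underlying scheme $S$ of a superscheme $\Sc$. Base change identifies the \'etale algebras over $A_0$, over $A$ and over $\bar A$. A morphism is smooth of relative dimension $(m,n)$ if it is locally \'etale over the relative affine space $\Af^{m|n}$. A morphism of finite type is proper, or finite, if and only if the underlying morphism is.

An \emph{algebraic superstack} is a stack for the \'etale topology of superschemes which has an atlas, that is, a representable smooth surjection from a superscheme. Its diagonal is then representable. It is DM if it has an \'etale atlas. The \emph{underlying stack} is the restriction to ordinary schemes.

We need two constructions. Let $\Mf$ be any stack on superschemes, with underlying stack $M$, and let $V\to M$ be representable and \'etale. Put
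$$\Mf_V(\Sc)=\Mf(\Sc)\times_{M(S)}V(S).$$
Since $\Sc$ and $S$ have the same \'etale site, $\Mf_V\to\Mf$ is representable and \'etale, and it is finite if $V\to M$ is.

Next, let $E$ be a vector bundle of rank $d$ on an ordinary algebraic stack $V$. Define $\Pi E$ by
$$\Pi E(A)=\{(y,\eta)\ :\ y\in V(A_0),\ \eta\in A_1\otimes_{A_0}y^*E\}.$$
If $W\to V$ is an atlas on which $E$ is trivial, then $W\times\Af^{0|d}$ is an atlas of $\Pi E$.

\section{Relative SUSY curves with arbitrary Ramond divisors}\label{s:curves}

\subsection{Spin curves}
A \emph{nodal curve} $C\to S$ is a flat morphism of finite type whose geometric fibres are curves with at most nodes. It is \emph{prestable} if it is proper with connected geometric fibres. We write $\omega$ for the relative dualizing sheaf.

\begin{defin}
A root of a line bundle $N$ on a nodal curve $C\to S$ is an $S$-flat coherent sheaf $L$, torsion-free of rank one on the fibres, with a map $b\colon L\otimes L\to N$ inducing an isomorphism $L\simeq\Homs(L,N)$. A spin curve $\Cs=(C,Z,L,b)$ consists of a nodal curve, a relative effective Cartier divisor $Z$ contained in the smooth locus, and a root of $N=\omega(Z)$.
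\end{defin}

On the smooth locus $L$ is invertible. Let $I$ be a coherent $\Oc_S$-module. By flatness, the associated points of $I\otimes\Oc_C$ and $I\otimes L$ are generic points of fibres. So identities between sections of these sheaves can be checked on the smooth locus; for instance, $b$ is symmetric. The dual $L^\vee=L\otimes N^{-1}$ is flat. Since the fibres are Gorenstein, $\mathcal Ext^1(L_s,\Oc_{C_s})=0$ for all $s\in S$. By \cite[(1.9), (1.10)]{AK}, roots are therefore stable under base change, and
\begin{equation}\label{e:hom}
\Homs(L,I\otimes\Oc_C)=I\otimes L^\vee .
\end{equation}

\subsection{SUSY curves}
Let $A$ be a superring and $\Cs$ a spin curve over $A_0$. The associated \emph{split model} is
$$X_A(\Cs)=\bigl(C,\ A\otimes_{A_0}(\Oc_C\oplus\Pi L)\bigr),\qquad L\cdot L=0 .$$
A section $v$ of $L^\vee$ defines two odd derivations of $\Oc_C\oplus\Pi L$. The first, $\partial_v$, is contraction with $v$. The second, $\tau_v$, vanishes on $L$ and is given on $\Oc_C$ by $b(\tau_va,\ell)=v(\ell)\,da$. Put $D_v=\partial_v+\tau_v$ and $Q_v=\partial_v-\tau_v$.

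On the smooth locus choose an \'etale coordinate $z$ and a generator $\theta$ of $L$. Write $dz=f\,b(\theta,\theta)$, so that $f$ is an equation of $Z$, and let $h=v(\theta)$. Then
\begin{equation}\label{e:DQ}
D_v=hD,\quad D=\partial_\theta+f\theta\partial_z,\qquad Q_v=h(\partial_\theta-f\theta\partial_z),\qquad [Q_v,D]=fh'\theta D .
\end{equation}
These formulas also verify the Leibniz rules. We equip the smooth locus of the split model with the distribution $\Dc$ of rank $(0,1)$ generated by the $D_v$. For $\eta\in A_1$ one has $\eta^2=0$. Hence $1+\eta Q_v$ is an automorphism of $X_A(\Cs)$, it preserves $\Dc$ by \eqref{e:DQ}, and
\begin{equation}\label{e:add}
(1+\eta Q_v)(1+\eta Q_w)=1+\eta Q_{v+w}.
\end{equation}
We call these automorphisms \emph{elementary}.

\begin{defin}\label{d:susy}
A (prestable) SUSY curve is a proper morphism $\Xc\to\Sc$ with connected geometric fibres, with a distribution $\Dc\subset\Theta_{\Xc/\Sc}$ on its smooth locus, such that $(\Xc,\Dc)$ is Zariski locally isomorphic to a split model. An NS puncture is a section contained in the smooth locus.
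\end{defin}

As usual for prestable curves, to obtain a stack one also admits algebraic superspaces which satisfy this definition after an \'etale covering of the base. We work after such a covering.

For any subbundle $\Dc\subset\Theta$ of rank $(0,1)$, the rule $D\otimes D\mapsto D^2$ on odd generators defines a map $\Dc^{\otimes2}\to\Theta/\Dc$, because $(uD)^2\equiv u^2D^2 \bmod\Dc$ for even $u$. When $2$ is invertible this is half the bracket. Its zero locus is the \emph{Ramond divisor} $\Zc$. In a split model $D^2=f\partial_z$, so $\Zc$ is the pull-back of $Z$.

The next result shows that for smooth curves Definition \ref{d:susy} is the usual one \cite[Definition 3.4]{BH}, with no condition on $\Zc$. For nodal curves see Remark \ref{r:FKP}.

\begin{prop}\label{p:smooth}
Let $\Xc\to\Spec A$ be smooth of relative dimension $(1,1)$, and let $\Dc\subset\Theta$ be a subbundle of rank $(0,1)$ such that $\Dc^{\otimes2}\to\Theta/\Dc$ is nonzero at the generic points of all fibres. Then $(\Xc,\Dc)$ is Zariski locally a split model. The model can be chosen so that a given section of $\Xc$ lies in $\theta=0$ and comes from a section of $C$.
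\end{prop}

\begin{proof}
Take coordinates $(z,\theta)$ with $\theta$ vanishing on the section. There is a generator $D$ of $\Dc$ with $D\theta=1$. Put $w=z-\theta\,Dz$. Then $w\equiv z\bmod J$, so $(w,\theta)$ are again coordinates, and $Dw=\theta D^2z$. Being \'etale over $\Af^{1|1}_A$, the superscheme $\Xc$ is the pull-back of a scheme $C$ \'etale over $\Spec A_0[w]$. Thus $\Oc_\Xc=A\otimes_{A_0}\Oc_C[\theta]$. The even function $D^2z$ is congruent modulo $\theta$ to a section $f$ of $(A\otimes_{A_0}\Oc_C)_0=\Oc_C$. Hence $D=\partial_\theta+f\theta\partial_w$. By hypothesis $f$ defines a relative Cartier divisor, and we set $b(\theta,\theta)=dw/f$.
\end{proof}

\subsection{Isomorphisms and infinitesimal deformations}
In this subsection curves need not be proper, and they carry a possibly empty set of \emph{disjoint} NS punctures. We use split models adapted to the punctures as in Proposition \ref{p:smooth}, and write $P\subset C$ for the sum of the corresponding sections. Isomorphisms preserve the distributions and the punctures. Accordingly, elementary automorphisms are taken with $v\in L^\vee(-P)$.

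The structure sheaf of a split model is $\Oc=\Rc\oplus\Lc$, where $\Rc=A\otimes\Oc_C$ and $\Lc=A\otimes\Pi L$.

\begin{lemma}\label{l:iso}
Let $\phi\colon\Oc\to\Oc'$ be an isomorphism between the split models of $\Cs$ and $\Cs'$.
\begin{enumerate}
\item If $\phi(\Lc)\subset\Lc'$, then $\phi$ comes from a unique isomorphism of spin curves over $A_0$.
\item Suppose that $\phi(\Lc)\subset\Lc'+J^k\Oc'$, with $k\ge1$. If $k$ is even, the same holds for $k+1$. If $k$ is odd, it holds for $k+1$ after composing $\phi$ locally with elementary automorphisms $1+\eta Q_v$, where $\eta\in J^k$.
\item Locally, $\phi$ is an isomorphism of spin curves followed by elementary automorphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On the smooth locus $\phi(\theta)$ is a unit times $\theta'$, so $\phi(\Lc)=\Lc'$ there. The projection $\Oc\to\Lc$ is the derivation $\theta\partial_\theta=\theta D$. This is the only section of $\Lc\cdot\Dc$ which is the identity on $\Lc$. So $\phi$ commutes with the projections on the smooth locus, and hence everywhere. It therefore identifies $\Rc_0=\Oc_C$ with $\Oc_{C'}$ and $\Lc_1=\Pi L$ with $\Pi L'$. Finally $Z$ and $b$ are recovered from $\Dc$ by the equations $D\theta=1$ and $Dz=f\theta$.

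(2) Modulo $J$ the ideal $\Lc$ is the odd part of $\Oc$. So by (1), $\phi$ identifies the reductions of $\Cs$ and $\Cs'$ to $\bar A$; we denote them by bars. Composing $\phi$ with the ring homomorphism $\Oc'\to\Rc'$ gives an $\Oc_{\bar C}$-linear map
$$\rho\colon\Pi\bar L\longrightarrow J^k\Rc'/J^{k+1}\Rc'=(J^k/J^{k+1})\otimes\Oc_{\bar C},$$
which preserves parity and vanishes along $P$. We must achieve $\rho=0$. For even $k$ this holds by \eqref{e:parity}. For odd $k$, by \eqref{e:hom} we can write locally $\rho=\sum\eta_j\otimes v_j$, with $\eta_j\in J^k$ odd and $v_j\in L'^\vee(-P)$. Composing $\phi$ with $1-\eta_jQ_{v_j}$ subtracts $\eta_j\otimes v_j$ from $\rho$.

(3) The hypothesis of (2) holds for $k=1$ by parity, and $J$ is nilpotent.
\end{proof}

Over an ordinary scheme the hypothesis of (1) is automatic. This gives the following.

\begin{corol}\label{c:even}
SUSY curves over an ordinary scheme are equivalent to prestable spin curves, and NS punctures correspond to sections of the smooth locus of $C$.\qed
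\end{corol}

In the next statement, liftings of a split model are understood to be locally split models.

\begin{prop}\label{p:lift}
Assume that $J^{k+1}=0$ with $k\geq1$, and put $I=J^k$, $A'=A/I$. Let $\Cs'$ be a pointed spin curve over $A'_0$.
\begin{enumerate}
\item Every lifting of $X_{A'}(\Cs')$ to $A$ is locally isomorphic, as a lifting, to $X_A(\Cs)$ for a lifting $\Cs$ of $\Cs'$ to $A_0$.
\item If $k$ is even, the functor $\Cs\mapsto X_A(\Cs)$ on liftings is fully faithful.
\item If $k$ is odd, then $A_0=A'_0$, and $\eta\otimes v\mapsto1+\eta Q_v$ identifies $I\otimes\bar L^\vee(-P)$ with the sheaf of automorphisms of the lifting $X_A(\Cs')$.
\end{enumerate}
\end{prop}

\begin{proof}
A lifting is locally a split model $X_A(\Cs)$ together with an isomorphism between its reduction and $X_{A'}(\Cs')$. Factor this isomorphism by Lemma \ref{l:iso}(3). Elementary automorphisms lift to $A$, which proves (1).

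An isomorphism of liftings satisfies the hypothesis of Lemma \ref{l:iso}(2). If $k$ is even it thus comes from a unique isomorphism of spin curves, which proves (2). If $k$ is odd, an automorphism $\phi$ is $1+\sum\eta_jQ_{v_j}$, with $\eta_j\in I$, composed with an automorphism of $\Cs'$. The latter is the identity over $A_0'=A_0$, and $\sum\eta_j\otimes v_j$ is recovered from $\phi$ as the map $\rho$. This proves (3).
\end{proof}

\section{Supermoduli of SUSY curves}\label{s:moduli}

Fix $g,n\ge0$ and an even integer $r\ge0$. Let $\Mf=\Mf_{g,n,r}$ be the stack of SUSY curves of genus $g$ with a Ramond divisor of degree $r$ and $n$ ordered NS punctures. The punctures may meet each other and the Ramond divisor. By Corollary \ref{c:even}, the underlying stack $M=M_{g,n,r}$ parametrizes pointed spin curves. We first study $M$, then construct charts of $\Mf$, and finally impose stability.

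\subsection{The bosonic moduli stack}
Let $\Cur$ be the stack of prestable curves of genus $g$. Let $\Pic$ and $H$ be the stacks of pairs $(C,N)$ and of tuples $(C,Z,p_1,\dots,p_n)$, with $Z$ and the $p_i$ as above. All three are algebraic and smooth over $\Z$, of relative dimensions $3g-3$, $4g-4$ and $3g-3+n+r$. Let $\mathcal Q$ be the stack of tuples $(C,N,L,b)$, where $(L,b)$ is a root of $N$. Then $M=\mathcal Q\times_\Pic H$, where $H\to\Pic$ is given by $\omega(Z)$.

Results of the following kind are due to Jarvis \cite{Ja} when $2$ is invertible; for twisted curves over $\Z$ see \cite{AOV}. We give a direct proof valid in all characteristics.

\begin{prop}\label{p:roots}
The stack $\mathcal Q$ is algebraic and smooth over $\Z$. The morphism $\mathcal Q\to\Pic$ is proper, quasi-finite, flat and a local complete intersection. Its diagonal is finite, and its geometric stabilizers are products of copies of $\mu_2$.
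\end{prop}

\begin{proof}
\emph{Finiteness.} Flat coherent sheaves form an algebraic stack locally of finite type, the maps $b$ form a linear scheme over it, and the remaining conditions are open. Over an algebraically closed field $L=\nu_*L'$, where $\nu\colon C'\to C$ normalizes some of the nodes and $L'$ is invertible. The map $b$ amounts to an isomorphism $L'^2\simeq\nu^*N(-\Sigma)$, where $\Sigma$ is the preimage of these nodes. So there are finitely many roots up to isomorphism, with automorphism group schemes $\mu_2^{\pi_0(C')}$. The multidegree of $L'$ is bounded in terms of that of $N$. Hence $\mathcal Q\to\Pic$ is of finite type with zero-dimensional fibres.

\emph{Local forms.} Take an object of $\mathcal Q$ over an Artin local ring $R'$ with algebraically closed residue field $k$. At a node where $L$ is invertible, $C$ is \'etale locally $z_1z_2=t$ and $L$ is trivial. At any other node, trivialize $N$, so that $b$ makes $\Oc_C\oplus L$ a commutative $\Z_2$-graded algebra. We claim that \'etale locally this algebra is $R'[x,y]/(xy-t)$, with $x,y\in L$ and $t\in R'$.

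On the closed fibre $L$ has generators $x,y$ supported on the two branches. They satisfy $xy=0$, and $x^2,y^2$ are coordinates on the branches. We lift them along successive small extensions. If $xy-t=\iota a$, where $\iota$ generates the kernel of the extension, write $a=a(0)+x\ell_1+y\ell_2$ on the closed fibre, with $\ell_i\in L$. Then replace $(x,y,t)$ by $(x-\iota\ell_2,\ y-\iota\ell_1,\ t+\iota a(0))$. In the end $xy=t$. Now $(x^2,y^2)$ is an \'etale map to $z_1z_2=t^2$, under which $R'[x,y]/(xy-t)$ pulls back to $\Oc_C\oplus L$. Indeed, both assertions hold on the closed fibre and everything is flat.

\emph{Smoothness.} Let $R\to R'$ be a small extension. Lifting the parameters $t$ gives a lifting near each node. Consider the local liftings which are \'etale locally isomorphic to these at the nodes. Elsewhere we are only lifting a smooth curve with a line bundle, so they form a gerbe on $C_k$. Its band is the sheaf of degree zero derivations of the $\Z$-graded algebra $\bigoplus_{j\in\Z}(N^j\oplus L\otimes N^j)$. This sheaf is coherent, so its $H^2$ vanishes and a global lifting exists. Hence $\mathcal Q$ is smooth.

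Taking $t=s$ over the rings $k[s]/(s^j)$ gives a $k[[s]]$-point of an atlas of $\mathcal Q$ whose generic curve is smooth. So smooth curves are dense in every fibre of $\mathcal Q$ over $\Z$. On smooth curves $\mathcal Q$ is the stack of pairs $(C,L)$, and thus $\mathcal Q$ has relative dimension $4g-4$. The morphism $\mathcal Q\to\Pic$ has zero-dimensional fibres, and its source and target are regular of the same dimension. It is therefore flat and a local complete intersection.

\emph{Properness.} Separatedness and properness can be tested on discrete valuation rings $R$ whose generic point maps to a given dense open substack \cite[Tag 0CQL]{St}. So let $(C,N)$ be defined over $R$, with a root $(L_K,b)$ on a smooth generic fibre. The surface $C$ is normal. Its local ring at a generic point $\zeta$ of the closed fibre has the same uniformizer as $R$. Let $\ell\neq0$ be a rational section of $L_K$. After adjoining a square root of the uniformizer, $b(\ell,\ell)$ has even valuation at every $\zeta$. There is then a unique lattice at $\zeta$ on which $b$ is perfect.

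These lattices and $L_K$ define a reflexive sheaf $L$. The map $L\to\Homs(L,N)$ is an isomorphism because it is one in codimension one. Since $L$ is Cohen-Macaulay, it is flat with torsion-free fibres. Conversely, every root on $C$ is Cohen-Macaulay, hence reflexive, and so is determined by its lattices. Thus isomorphisms on the generic fibre extend uniquely.
\end{proof}

\begin{thm}[Bosonic moduli]\label{t:bos}
The morphism $M\to H$ is proper, quasi-finite and flat, with finite diagonal. The stack $M$ is a flat local complete intersection over $\Z$, of relative dimension $3g-3+n+r$. It fails to be smooth at a geometric point if and only if the characteristic is $2$ and $H^1(C,L)\ne0$.
\end{thm}

\begin{proof}
Only the last assertion does not follow from Proposition \ref{p:roots} by base change. The stack $Y=\mathcal Q\times_\Cur H$ is smooth of relative dimension $4g-4+n+r$, and $M$ parametrizes trivializations of $F=N\otimes\omega(Z)^{-1}$ over $Y$. So $M$ is a $\mathbb G_m$-torsor over the preimage in $Y$ of the zero section of the relative Jacobian. This preimage is locally defined by $g$ equations and has codimension $g$ in each fibre over $\Z$.

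A first order deformation in $Y$ of a point of $M$ gives a deformation $F_\epsilon$ of $\Oc_C$, with class $\xi\in H^1(\Oc_C)$. By the Jacobian criterion, $M$ is smooth at the point if and only if every class arises in this way. If $2$ is invertible this is so, because twisting $L$ by a class $\xi$ changes $F$ by $2\xi$.

Suppose that the characteristic is $2$. By duality $H^0(L(-Z))=\operatorname{Hom}(L,\omega)$ is dual to $H^1(L)$. It is therefore enough to prove that the annihilator in $H^0(\omega)$ of the classes $\xi$ is
$$\{\,b(\sigma,\sigma)\ :\ \sigma\in H^0(L(-Z))\,\}\subset H^0(\omega(-Z)).$$

Let $\alpha=b(\sigma,\sigma)$, and take any first order deformation. Lift $\sigma$ locally to $L_\epsilon\otimes N_\epsilon^{-1}\otimes\omega_\epsilon$. In characteristic $2$ the square of a lifting does not depend on the lifting. So $\alpha$ extends to a global section of
$$N_\epsilon^{-1}\otimes\omega_\epsilon^2=F_\epsilon^{-1}\otimes\omega_\epsilon(-Z_\epsilon)\subset F_\epsilon^{-1}\otimes\omega_\epsilon .$$
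It also extends to $\omega_\epsilon$, because the Hodge bundle commutes with base change. The obstructions to these two extensions differ by $\xi\cup\alpha$, which must then vanish.

Conversely, let $\alpha$ annihilate all the classes $\xi$. Deforming $Z$ alone gives the image of $H^0(\Oc_Z(Z))\to H^1(\Oc_C)$, so $\alpha\in H^0(\omega(-Z))$. Take a general point $x$ of a component of $C$, with $z,\theta,f$ as in \eqref{e:DQ}, and write $\alpha=a\,dz$. For a rational function $h$, reglue the trivial deformation around $x$ by $z\mapsto z+\epsilon h$, $\theta\mapsto\theta$. This multiplies the trivialization $f\,b(\theta,\theta)/dz$ of $F$ by $1+\epsilon(hf)'/f$. Hence
$$0=\Res_x\bigl((a/f)\,(hf)'\,dz\bigr)=\Res_x\bigl((a/f)'\,hf\,dz\bigr)$$
for all $h$. So $(a/f)'=0$, and $a/f$ is a square in the function field of the component. Since $\alpha=af\,b(\theta,\theta)$, we get $\alpha=b(\sigma,\sigma)$ for a rational section $\sigma$ of $L(-Z)$.

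This section is regular at smooth points, because $\alpha$ is a section of $\omega(-Z)=N(-2Z)$. On a branch of a node where $L$ is not invertible, $2\operatorname{ord}\sigma+1\ge0$, so $\sigma$ is regular there too. At the remaining nodes $\sigma$ is regular on both branches. Its two values have the same square, so they agree.
\end{proof}

\subsection{Local structure of the supermoduli}
Let $\Mf'_m\subset\Mf_{g,m,r}$ be the open substack where the underlying $m$-pointed curve $(C,P)$ is stable in the usual sense, and let $M_m'$ be its underlying stack. Put $d=2g-2+m+r/2$.

Let $B\to\overline{\mathcal M}_{g,m}$ be an \'etale map from an affine scheme. Let $x_1,\dots,x_d$ be disjoint sections of the smooth locus of the curve over $B$, disjoint from $P$. We denote by $V\subset M'_m\times_{\overline{\mathcal M}_{g,m}}B$ the open substack where
\begin{equation}\label{e:acyclic}
H^0\bigl(L^\vee(\textstyle\sum x_i-P)\bigr)=H^1\bigl(L^\vee(\sum x_i-P)\bigr)=0,
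\end{equation}
and by $E$ the vector bundle $\bigoplus_i x_i^*\bigl(L^\vee(x_i)\bigr)$ on $V$.

\begin{lemma}\label{l:cover}
The stacks $V$ form an \'etale covering of $M'_m$.
\end{lemma}

\begin{proof}
Fix a geometric point and put $G=L^\vee(-P)$. The square of a section of $G$ is a section of $\omega(Z+2P)^{-1}$, which has negative degree on every component. So $H^0(G)=0$. Duality gives $\chi(L)=r-\chi(L)$, whence $\chi(G)=r/2-(2g-2+r)-m=-d$.

If $d>0$, take a nonzero map $G\to\omega$ and a general smooth point $x$ where it does not vanish. Then $h^1(G(x))=d-1$ and $h^0(G(x))=0$. Repeating this, we see that \eqref{e:acyclic} holds for a nonempty open set of $d$-tuples of distinct smooth points outside $P$. Such an open set is met by sections over an \'etale neighbourhood in $\overline{\mathcal M}_{g,m}$.
\end{proof}

We now define a morphism $\Phi\colon\Pi E\to(\Mf'_m)_V$. An object of $\Pi E(A)$ gives a pointed spin curve $\Cs$ over $A_0$, sections $x_i$, and elements $\eta_i\in A_1\otimes x_i^*(L^\vee(x_i))$. Near a point of $x_i$ choose a generator $v$ of $L^\vee(x_i)$, and write $\eta_i=\eta\otimes v|_{x_i}$. Inside the sheaf of functions on $X_A(\Cs)$ with poles along $x_i$, replace the structure sheaf $\Oc$ by
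\begin{equation}\label{e:modif}
(1+\eta Q_v)\,\Oc .
\end{equation}
Another generator, rescaled by a unit of $A_0$, differs from $v$ by a regular section of $L^\vee$. So by \eqref{e:add} the subsheaf \eqref{e:modif} does not depend on $v$. It equals $\Oc$ away from $x_i$, and the distribution extends to it because $1+\eta Q_v$ preserves $\Dc$. We obtain a SUSY curve which is locally isomorphic to $X_A(\Cs)$ and has the same reduction modulo $J$. This defines $\Phi$.

\begin{thm}\label{t:local}
The morphism $\Phi\colon\Pi E\to(\Mf'_m)_V$ is an isomorphism.
\end{thm}

\begin{proof}
We prove that $\Phi(A)$ is an equivalence by induction on the least $k$ with $J^{k+1}=0$. For $k=0$ both sides are $V(A)$. Let $k\ge1$, $I=J^k$ and $A'=A/I$. Fix an object $(\Cs',\eta')$ of $\Pi E(A')$, with image $\Xc'$. By induction it suffices to show that $\Phi$ identifies the groupoids of liftings of $(\Cs',\eta')$ and of $\Xc'$ to $A$. Since $V\to M'_m$ is \'etale, lifting a point of $V$ is the same as lifting the pointed spin curve.

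Let $k$ be even. Then $A_1=A_1'$ and $IA_1=0$, so $\eta'$ lifts uniquely. Moreover, on any local lifting $\Cs$ of $\Cs'$, the operator $\eta Q_v$ depends only on the reduction of $v$ to $\Cs'$. So \eqref{e:modif} makes sense for liftings of open subsets of $\Cs'$. It defines a morphism of stacks on the Zariski topology of the curve, from local liftings of $\Cs'$ to local liftings of $\Xc'$. Locally, the isomorphisms $1+\eta Q_v$ identify this morphism with $\Cs\mapsto X_A(\Cs)$. By Proposition \ref{p:lift}(1) and (2) it is an equivalence, and in particular it is an equivalence on global objects.

Let $k$ be odd. Then $A_0=A'_0$, and the liftings of $(\Cs',\eta')$ form a set which is a torsor under $I\otimes\bar E$. By Proposition \ref{p:lift}(1) and (3), the liftings of $\Xc'$ are all locally isomorphic, with sheaf of automorphisms $I\otimes\bar L^\vee(-P)$. This identification does not depend on the local model, since $\eta Q_v$ for $\eta\in I$ depends only on the reduction modulo $J$. By \eqref{e:acyclic} and flatness, $I\otimes\bar L^\vee(\sum x_i-P)$ has no cohomology. Therefore $H^0(I\otimes\bar L^\vee(-P))=0$, and the coboundary
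$$\delta\colon I\otimes\bar E\longrightarrow H^1\bigl(I\otimes\bar L^\vee(-P)\bigr)$$
is an isomorphism. So the liftings of $\Xc'$ have no automorphisms and form a torsor under this $H^1$. For $\iota\in I$ one has $1+(\eta+\iota)Q_v=(1+\eta Q_v)(1+\iota Q_v)$. Hence, up to sign, $\Phi$ is equivariant with respect to $\delta$, and it is a bijection.
\end{proof}

\subsection{Global supermoduli}

\begin{thm}\label{t:global}
The stack $\Mf_{g,n,r}$ is an algebraic superstack locally of finite type over $\Z$. It has an atlas made of superschemes $W\times\Af^{0|e}$, with $W$ smooth over $M_{g,n,r}$. It is a flat local complete intersection over $\Z$, of relative dimension
$$(3g-3+n+r,\ 2g-2+n+r/2).$$
It fails to be smooth over $\Z$ at a geometric point if and only if the characteristic is $2$ and $H^1(C,L)\neq0$.
\end{thm}

\begin{proof}
By Lemma \ref{l:cover} and Theorem \ref{t:local}, the superstacks $\Pi E$ form a representable \'etale covering of $\Mf'_m$. So $\Mf'_m$ has an atlas of relative odd dimension zero made of superschemes $W\times\Af^{0|d}$.

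Let $\mathfrak N_m\subset\Mf_{g,m+n,r}$ be the open substack where the first $m$ punctures make the underlying curve stable. Forgetting either group of punctures gives representable smooth morphisms $\mathfrak N_m\to\Mf'_m$ and $\mathfrak N_m\to\Mf_{g,n,r}$, of relative dimensions $(n,n)$ and $(m,m)$. As $m$ varies, the latter are jointly surjective. The pull-back of $W\times\Af^{0|d}$ to $\mathfrak N_m$ is locally \'etale over $W\times\Af^{n|d+n}$, hence of the form $W'\times\Af^{0|d+n}$. These superschemes give the required atlas, and the odd dimension is $d+n-m$. The remaining assertions follow from Theorem \ref{t:bos}.
\end{proof}

\subsection{Compactifications}
Let $\mathbf w=(a_1,\dots,a_n;c)$ be rational numbers in $(0,1]$ such that $2g-2+\sum a_i+cr>0$.

\begin{defin}
A punctured SUSY curve is $\mathbf w$-stable if on every geometric fibre the divisor $\Delta=cZ+\sum a_ip_i$ has multiplicities at most $1$ and $\omega(\Delta)$ is ample. These curves form an open substack $\Mw\subset\Mf_{g,n,r}$, with underlying stack $\Bw$.
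\end{defin}

Let $H_{\mathbf w}\subset H$ be defined by the same conditions, and let $H'_{\mathbf w}$ be Hassett's stack of stable curves with weights $(a_1,\dots,a_n,c,\dots,c)$. By \cite[Theorem 2.1]{Ha}, $H'_{\mathbf w}$ is a proper DM stack over $\Z$ with projective coarse moduli space. Summing the last $r$ points gives a finite flat surjection $H'_{\mathbf w}\to H_{\mathbf w}$. So $H_{\mathbf w}$ is also proper, with finite diagonal.

\begin{thm}\label{t:proper}
The superstack $\Mw$ is proper over $\Z$, with finite diagonal, and smooth curves are dense in it. It is locally split: it has an atlas of relative odd dimension zero made of superschemes $W\times\Af^{0|2g-2+n+r/2}$. It is DM over $\Q$. Over $\Z[1/2]$ it is DM on the locus where $Z$ is unramified or $C$ is a stable curve.
\end{thm}

\begin{proof}
The first sentence depends only on $\Bw$, and follows from Theorem \ref{t:bos}.

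By Proposition \ref{p:lift}(3), an odd infinitesimal automorphism of a geometric point is a section of $L^\vee$ vanishing on the reduced divisor $P_{\rm red}$ of the NS punctures. Its square is a section of $\omega(Z+2P_{\rm red})^{-1}$. Since $Z+2P_{\rm red}\ge\Delta$, it is zero.

Now take a point of a chart $W\times\Af^{0|e}$ from Theorem \ref{t:global}. The map from its relative tangent space over $\Mw$ to its tangent space has as kernel the infinitesimal automorphisms. So the differentials of some of the odd coordinates form a basis of the odd relative cotangent space. Near the point, the zero locus of these coordinates is smooth over $\Mw$, of relative odd dimension zero. This proves local splitness.

If there are no even infinitesimal automorphisms either, cutting $W$ in the same way gives an \'etale chart. By Proposition \ref{p:roots}, this is the case when $2$ is invertible and $(C,Z,p_i)$ has no infinitesimal automorphisms. The last condition holds if $C$ is stable. It also holds if the multiplicities of $Z$ are invertible, since a vector field preserving $Z$ and the $p_i$ then vanishes on the support of $\Delta$.
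\end{proof}

In the setting of \cite{BH} we obtain the following.

\begin{corol}\label{c:smooth}
Let $g\ge2$. Smooth SUSY curves with an arbitrary Ramond divisor of degree $r$ form a separated algebraic superstack $\Mf^{\rm sm}_{g,r}$ of finite type over $\Z$, which is dense and open in $\Mw$ when $n=0$ and $cr\le1$. It is smooth and DM over $\Z[1/2]$. It is smooth over $\Z$ if and only if $r>2g-2$.
\end{corol}

\begin{proof}
Only the last assertion remains. If $r>2g-2$, then $\deg L>2g-2$ and $H^1(L)=0$. Otherwise take a curve in characteristic $2$ with an effective theta characteristic $\Oc(G)$, for instance the reduction of an odd one. Choose $0\le G'\le G$ of degree $g-1-r/2$. Then $L=\omega(-G')$ is a root of $\omega(2G-2G')$, and $H^1(L)\ne0$.
\end{proof}

\begin{remark}\label{r:FKP}
Take all weights equal to $1$, work over $\CC$, and order the Ramond punctures. By \cite[Section 2]{FKP}, stable supercurves in the sense of that paper are spin curves when the base is even, and their isomorphisms are the isomorphisms of punctured superschemes which are superconformal on the smooth locus. So our stack maps to theirs by a monomorphism which is an isomorphism on the underlying stacks. Both are smooth DM superstacks of the same dimension \cite{FKP,MZ}. The map is therefore \'etale, and hence an isomorphism.
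\end{remark}

\section{Coarse and fine moduli spaces}\label{s:spaces}

\subsection{Projectivity}
By the Keel-Mori theorem \cite{KM}, the ordinary stack $\Bw$ has a coarse moduli space $M^c$, proper over $\Z$. We use the following theorem of Fedorchuk \cite[Proposition 3.1]{Fe}. Over an algebraically closed field of any characteristic, the class
\begin{equation}\label{e:ample}
\pi_*\bigl((\omega+\Delta)\cdot(\omega+Z+\textstyle\sum p_i)\bigr)
\end{equation}
on $H'_{\mathbf w}$ is the pull-back of an ample class on the coarse moduli space. We show that a multiple of this class extends, numerically, in the odd directions.

\begin{lemma}\label{l:ample}
There is an even line bundle $\Hc$ on $\Mw$ whose restriction to $\Bw$ is the pull-back of an ample line bundle on $M^c$.
\end{lemma}

\begin{proof}
Let $\pi\colon\Xc\to\Mw$ be the universal curve and $j$ the inclusion of its smooth locus. Following \cite{FKP}, put $\Nc=j_*\Dc^{-2}$. Over our charts, $\Xc$ is locally the product of $\Af^{0|e}$ with the split model of a spin curve over $W$, and on the smooth locus $\Dc^{-2}=N\otimes\Oc_\Xc$. By Theorem \ref{t:bos}, $W$ is Cohen-Macaulay and its general curve is smooth. So $\Oc_C$ and $L$ are Cohen-Macaulay, and the nodes have codimension at least two in $C$. Hence $\Nc$ is locally $N\otimes\Oc_\Xc$. It is a line bundle, and over $\Bw$ it is the pull-back of $N$.

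An NS puncture $p_i$ determines a Cartier divisor $\mathscr P_i$, whose ideal consists of the functions $a$ such that $a$ and $Da$ vanish along $p_i$. In a split model adapted to $p_i$, this is the pull-back of the divisor $p_i\subset C$. For $k$ large and divisible put
$$\Gc=\Nc^k\bigl(k(c-1)\Zc+\textstyle\sum ka_i\mathscr P_i\bigr).$$
This extends $\omega(\Delta)^k$. The sheaves $\Gc$ and $\Gc^2$ have no $H^1$ on the fibres, so their direct images are locally free and commute with base change. Define
$$\Hc=(\Ber\pi_*\Gc)^2\otimes(\Ber\pi_*\Gc^2)^{-2}\otimes\textstyle\bigotimes_ip_i^*\Gc .$$

Consider a spin curve $C\to T$ over a smooth proper curve over an algebraically closed field. For a line bundle $G$ on the surface $C$ one has
$$\chi(G\otimes L)-\chi(G)=\lambda(G)+\text{const},$$
with $\lambda$ additive, because the class $[L]-[\Oc_C]$ is supported in dimension at most one. Let $K$ be the dualizing sheaf of the surface. Serre duality gives $\chi(G\otimes L)=\chi(K\otimes G^{-1}\otimes N^{-1}\otimes L)$ and $\chi(K\otimes G^{-1}\otimes N^{-1})=\chi(G\otimes N)$. Hence $2\lambda(G)=\chi(G\otimes N)-\chi(G)+\text{const}$, that is, $2\lambda(G)=G\cdot N$.

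By Riemann-Roch on $T$, the degree of $\det R\pi_*G\otimes\det R\pi_*(G\otimes L)^{-1}$ is therefore $-\frac12G\cdot N$ plus a constant independent of $G$. It follows that
$$\deg_T\Hc=k\,(\omega+\Delta)\cdot(\omega+Z+\textstyle\sum p_i).$$

A power of $\Hc|_{\Bw}$ descends to $M^c$. Indeed, \'etale locally on $M^c$ the stack $\Bw$ has a finite flat covering by a scheme \cite{KM}. Locally on $M^c$ the bundle is trivial on this covering, and the norm of a generator trivializes a power. Replace $\Hc$ by a power which descends.

The coarse space of $\Bw\times_{H_{\mathbf w}}H'_{\mathbf w}$ is finite and surjective over $M^c$, and finite over the coarse space of $H'_{\mathbf w}$. On its geometric fibres over $\Z$, the bundle $\Hc$ is numerically a positive multiple of \eqref{e:ample}, so it is ample. Thus $\Hc$ is ample on every fibre of $M^c$, and hence on $M^c$.
\end{proof}

\begin{thm}\label{t:coarse}
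The superstack $\Mw$ has a coarse moduli space which is an ordinary projective scheme $\mathbb M$ over $\Z$. That is, there is a morphism $\Mw\to\mathbb M$ which is bijective on isomorphism classes of geometric points and initial among morphisms to superschemes.
\end{thm}

\begin{proof}
Let $\Jc$ be the ideal of $\Bw$ in $\Mw$. The finitely many nonzero sheaves $\Jc^j/\Jc^{j+1}$ are coherent on $\Bw$. Over $\Q$, direct image to $M^c$ is exact. By Serre vanishing, the groups $H^1(\Hc^k\otimes\Jc^j/\Jc^{j+1})$ are therefore torsion for large $k$.

Let $s$ be an even section of $\Hc^k$ modulo $\Jc^j$, and let $o(s)$ be the obstruction to lifting it modulo $\Jc^{j+1}$. Then $o(s^e)=e\,s^{e-1}o(s)$, so a power of $s$ lifts. By induction on $j$, every section of $\Hc^k$ on $\Bw$ has a power which extends to $\Mw$. We thus obtain a morphism $\phi\colon\Mw\to\mathbb P^q_\Z$ whose restriction to $\Bw$ factors through a finite morphism from $M^c$. The algebra $\phi_*\Oc$ is coherent, since it is filtered by subsheaves of the $\phi_*(\Jc^j/\Jc^{j+1})$.

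This algebra is purely even. Indeed, let $\Xc$ be a SUSY curve over $A$, and let $\gamma\colon A\to A[t]/(t^2-1)$ be given by $a\mapsto t^{|a|}a$. The same formula on $\Oc_\Xc$ identifies $\gamma^*\Xc$ with the constant family. So the value $u\in A_1$ at $\Xc$ of an odd function on an open substack satisfies $tu=u$, and $u=0$.

Put $\mathbb M=\Spec\phi_*\Oc$. It is finite over $\mathbb P^q_\Z$, hence projective. The finite morphism $M^c\to\mathbb M$ is surjective, because its kernel on functions is nilpotent. Apply the lifting argument above to functions over an affine open subset of $\mathbb P^q_\Z$. Over $\Q$ every function on $M^c$ comes from $\mathbb M$, and over $\Z_{(p)}$ some $p^e$-th power of it does. So $M^c\to\mathbb M$ is also injective on geometric points. Thus $\Mw\to\mathbb M$ is a homeomorphism and the direct image of $\Oc$ is $\Oc_{\mathbb M}$, which gives the universal property.
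\end{proof}

\subsection{Level structures}
From now on we work over $\CC$.

\begin{prop}\label{p:notrep}
Let $g\ge2$. Let $\mathcal F$ be the \'etale sheaf associated with the isomorphism classes of smooth SUSY curves with an unramified Ramond divisor of degree $r$ and a level $\ell\ge3$ structure on the underlying curve. Then $\mathcal F$ is not an algebraic superspace.
\end{prop}

\begin{proof}
Let $\eta$ be an odd variable. \'Etale coverings of $\Spec\CC[\eta]$ split, so $\mathcal F(\CC[\eta])$ is the set of isomorphism classes. A complex point has automorphism group $\{\pm1\}$. By Proposition \ref{p:lift}, the fibre of $\mathcal F(\CC[\eta])\to\mathcal F(\CC)$ over it is $H^1(L^\vee)/\{\pm1\}$. This set has more than one element, and $\eta\mapsto-\eta$ acts trivially on it. For an algebraic superspace the fibre would be the odd tangent space, on which $\eta\mapsto-\eta$ acts by $-1$.
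\end{proof}

So \cite[Theorem 4.16]{BH} does not hold as stated. The extension theorem used there classifies curves together with an identification of their reduction, and this identification is forgotten in \cite[Lemma 4.15]{BH}. The next theorem gives a fine moduli space in its place. For $2g-2+n+r>0$, let $\Mf^\circ\subset\Mf_{g,n,r}$ be the locus of smooth curves whose punctures are all distinct, and let $M^\circ$ be its underlying stack.

\begin{thm}\label{t:fine}\
\begin{enumerate}
\item The superstack $\Mf^\circ$ has a finite \'etale covering by a smooth quasi-projective superscheme. For $r>0$ one may take the moduli of SUSY curves whose underlying spin curve has a level $\ell\geq3$ structure, an ordering $y_1,\dots,y_r$ of the Ramond punctures, and a generator $\varepsilon$ of $y_1^*L$ with $\Res b(\varepsilon,\varepsilon)=1$.
\item For $g\ge2$ and $r\ge2$, the superstack $\Mf^{\rm sm}_{g,r}$ has no finite \'etale covering by an algebraic superspace.
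\end{enumerate}
\end{thm}

\begin{proof}
(1) It suffices to find a finite \'etale covering $V\to M^\circ$ with trivial stabilizers. Indeed, $\Mf^\circ_V$ is then a smooth DM superstack with trivial stabilizers, so it is an algebraic superspace. It is finite over an open subscheme of $\mathbb M_\CC$, where all weights are $1$, because $V$ is. Hence it is the spectrum of a coherent superalgebra on a quasi-projective scheme, and so it is a quasi-projective superscheme.

After adding a level structure and an ordering of the Ramond punctures, all stabilizers are $\{\pm1\}$. Suppose that, possibly on a further covering, there is a line bundle $T$ on which $-1$ acts by $-1$, with a trivialization of some $T^e$. Then the torsor of $e$-th roots of this trivialization is the required $V$. If $r>0$, take $T=y_1^*L$, whose square is trivialized by the residue. If $r=0$ and $g\le1$, take $T=p_1^*L$; its square $p_1^*\omega$ is torsion on $\mathcal M_{g,n}$.

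Let $r=0$ and $g\ge2$. Add the datum of a connected $S_3$-torsor on $C$ whose sign line bundle $\alpha$ satisfies $h^0(L\otimes\alpha)\not\equiv h^0(L)\bmod2$. This is a representable finite \'etale morphism, because $S_3$ has trivial centre and the parity is locally constant \cite{Mu}. It is surjective. Indeed, both parities occur on $C$, so a suitable $\alpha$ exists. The local system $\mathbb F_3$ twisted by $\alpha$ has $H^1$ of dimension $2g-2$, and a nonzero class gives a surjection $\pi_1(C)\to S_3$ with sign $\alpha$.

For a family of theta characteristics $G$, the determinant of cohomology has a functorial square root $\Pf(G)$, on which $-1$ acts by $(-1)^{h^0(G)}$ \cite[Section 7]{LS}. So $-1$ acts by $-1$ on $T=\Pf(L\otimes\alpha)\otimes\Pf(L)^{-1}$. By Deligne's Riemann-Roch isomorphism \cite{De2},
$$(\det R\pi_*G)^2\simeq(\det R\pi_*\Oc)^2\otimes\langle G,G\otimes\omega^{-1}\rangle .$$
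For both $G=L$ and $G=L\otimes\alpha$, the fourth power of the last factor is $\langle\omega,\omega\rangle^{-1}$. Hence $T$ is torsion.

(2) Take a hyperelliptic curve $C$ and a line bundle $L$ such that $L^2\otimes\omega^{-1}$ is the $(r/2)$-th power of the hyperelliptic bundle. Then $U=H^0(L^2\otimes\omega^{-1})$ has dimension at least two. Each nonzero element of $U$ defines a spin curve. Rescaling $L$ gives a morphism
$$[(U\setminus0)/\mathbb G_m]\longrightarrow\Mf^{\rm sm}_{g,r},$$
where $\mathbb G_m$ acts with weight two, and this morphism is injective on the stabilizers $\mu_2$. Its source is simply connected, because $U\setminus0$ is simply connected and $\mathbb G_m$ is connected. So it lifts to every finite \'etale covering of $\Mf^{\rm sm}_{g,r}$, and every such covering has a nontrivial stabilizer.
\end{proof}

\end{document}
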